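\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pta}{\partial_t^\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Time-Fractional Cahn--Hilliard Equation with Variable Mobility]{Time-Fractional Cahn--Hilliard Equation:\\ Variable Mobility, Non-Convergence, and Rotating Waves}
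\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that the time-fractional Cahn--Hilliard equation with a concentration-dependent mobility does not in general relax to equilibrium. For every order $\alpha\in(0,1)$, every analytic potential with a spinodal interval, and every non-constant analytic mobility, we construct a flat torus and an open set of smooth initial data whose solutions are global and separated from the pure phases, but have no limit as $t\to\infty$. They approach the translates of a stationary pattern at the rate $t^{-\alpha}$ and keep moving along this family on a logarithmic time scale. The cause is a force exerted by the remembered initial state, which is conservative for constant mobility and can be free of zeros otherwise. The proof combines a reduction to amplitude equations with a Liouville theorem for fractional gradient systems. Finally, for small $\alpha$ and an infinite history, we construct rigidly rotating solutions in a disc with no-flux boundary conditions. They exist for the usual degenerate mobilities and for the Landau, Flory--Huggins, and double-obstacle potentials, and they rule out any strict Lyapunov functional.
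\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation describes how a binary mixture separates into phases. To account for memory in the mass flux, one replaces the time derivative by a fractional derivative of order $\alpha\in(0,1)$, which gives
\begin{equation}\label{Eq:CH}
\pta\phi=\dv(m(\phi)\nabla\mu),\qquad \mu=\Psi'(\phi)-\eps^2\Delta\phi .
\end{equation}
Fritz, Rajendran and Wohlmuth \cite{FRW} derived this model from mixture theory, proved the existence of weak solutions for positive and for degenerate mobilities $m$, and applied it to block copolymers and tumor growth. Coarsening with a variable mobility was studied in \cite{ZCW,TWY}.

A model of phase separation is expected to come to rest. For $\alpha=1$ this follows from the decay of the Ginzburg--Landau energy and the {\L}ojasiewicz--Simon inequality. If $\Psi$ is analytic, solutions converge to a single stationary state, see \cite{RH} for constant and \cite{CGGG} for variable mobility. The classical non-convergent solutions of parabolic gradient flows rely on non-analytic nonlinearities \cite{PS}.

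For $\alpha<1$, much work has gone into recovering this structure. With constant mobility, the energy is bounded by its initial value \cite{TYZ}, and several functionals of the history decrease in time \cite{QTY,QTWY,FKW}. A thermodynamic interpretation is given in \cite{DLMZ}. The energy itself need not be monotone along an abstract time-fractional gradient flow \cite{Fr}. Convergence to a stationary state was obtained for related equations with memory in \cite{VZ,PVZ}. These results do not cover \eqref{Eq:CH} with a non-constant mobility. To our knowledge, it has remained open whether this equation has a Lyapunov functional and whether its solutions converge.

We answer both questions in the negative. Theorem~\ref{Thm:Drift} shows that, for every $\alpha\in(0,1)$ and \emph{every} non-constant analytic mobility, convergence fails for an open set of initial data on a suitable flat torus. The solutions stay close to a constant state, so that neither the degeneracy of $m$ nor a singularity of $\Psi$ is involved. Theorem~\ref{Thm:Wave} shows that, for small $\alpha$ and the standard coefficients, the equation with an infinite history has non-stationary time-periodic solutions in a disc. Thus memory and a variable mobility, each of which is compatible with a dissipation law, are not compatible with one when combined as in \eqref{Eq:CH}.

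Several of our tools are known. The Lyapunov--Schmidt reduction with symmetry is described in \cite{GSS}, and the traveling waves of the $1{:}2$ resonance in \cite{AGH}. The history functional goes back to Dafermos \cite{Daf} and was used for phase-field equations in \cite{QTWY}. The compactness argument in Lemma~\ref{Lem:Capture} follows the theory of asymptotically autonomous semiflows \cite{MST}. The new ingredients are the obstruction to convergence, the proof that it occurs for all non-constant mobilities, and the decay estimate along a manifold of equilibria without an energy law.

In Section~\ref{Sec:Model}, we normalize the model and explain the mechanism. In Section~\ref{Sec:Prelim}, we collect estimates for fractional derivatives and prove a Liouville theorem. In Section~\ref{Sec:Drift}, we construct the non-convergent solutions. In Section~\ref{Sec:Wave}, we construct the rotating waves and state what remains open.

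\section{The Model and the Memory Force}\label{Sec:Model}

\subsection{Fractional derivative and coefficients}
Let $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $t>0$ and $g_\alpha(t)=0$ otherwise. The Caputo derivative is $\pta\phi=\p_t(g_{1-\alpha}*(\phi-\phi_0))$. We always extend a solution of the initial value problem by $\phi_0$ to negative times. Then
\begin{equation}\label{Eq:Marchaud}
\pta\phi(t)=\int_0^\infty k(\tau)\big(\phi(t)-\phi(t-\tau)\big)\dd\tau,\qquad k(\tau)=\frac{\alpha\,\tau^{-1-\alpha}}{\Gamma(1-\alpha)} .
\end{equation}
This formula also defines $\pta\phi$ for a general bounded history, which corresponds to a flux whose memory starts at $t=-\infty$, cf.\ \cite[Section 2.2]{FRW}.

The standard coefficients are the mobilities $m(\phi)=(1-\phi^2)^\nu$, $\nu>0$, and the potentials with
\begin{equation}\label{Eq:Potentials}
\Psi''(\phi)=3\phi^2-1,\qquad \Psi''(\phi)=\frac{\theta}{1-\phi^2}-\theta_0,\qquad \Psi''(\phi)=-\theta_0
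\end{equation}
on $(-1,1)$, where $0<\theta<\theta_0$. These are the Landau, Flory--Huggins, and double-obstacle potentials.

\subsection{Normalization}
Let $\bar\phi$ be the conserved mean value, with $\Psi''(\bar\phi)<0$ and $m(\bar\phi)>0$. We set
\[
\beta=\frac{\Psi'''(\bar\phi)}{|\Psi''(\bar\phi)|},\qquad \gamma=\frac{\Psi''''(\bar\phi)}{|\Psi''(\bar\phi)|},\qquad m_1=\frac{m'(\bar\phi)}{m(\bar\phi)},\qquad m_2=\frac{m''(\bar\phi)}{m(\bar\phi)} .
\]
After rescaling space, time, $\mu$ and $m$, and adding a constant to $\mu$, the function $u=\phi-\bar\phi$ solves
\begin{equation}\label{Eq:Norm}
\pta u=\dv(m(u)\nabla\mu(u)),\qquad \mu(u)=Lu+N(u),\qquad L=-\Delta-1,
\end{equation}
where $m(u)=1+m_1u+\frac{m_2}{2}u^2+\dots$ and $N(u)=\frac\beta2u^2+\frac\gamma6u^3+\dots$.

\subsection{Balance of forces}
Let $\Omega$ be a flat torus, let $\langle\cdot\rangle$ denote the mean over $\Omega$, and let $\p_1,\p_2$ be constant vector fields. We define $\psi[u]=(\psi_1[u],\psi_2[u])$ by
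\begin{equation}\label{Eq:psi}
-\dv(m(u)\nabla\psi_j[u])=\p_ju,\qquad \langle\psi_j[u]\rangle=0 .
\end{equation}
Since $\mu(u)\p_ju$ is a divergence, every classical solution of \eqref{Eq:Norm} satisfies
\begin{equation}\label{Eq:Balance}
\big\langle \pta u\;\psi_j[u]\big\rangle=-\langle\mu(u)\,\p_ju\rangle=0 .
\end{equation}
Let $u_y$ denote the translates of a stationary solution. If $u(t)\to u_y$, one expects $\pta u\approx g_{1-\alpha}(t)(u_y-u_0)$, and \eqref{Eq:Balance} then suggests that the \emph{memory force}
\begin{equation}\label{Eq:Force}
\cK(y)=\big\langle (u_y-u_0)\,\psi[u_y]\big\rangle\in\R^2
\end{equation}
vanishes at $y$. For constant mobility, $\cK$ is a multiple of the gradient of $y\mapsto\|u_y-u_0\|_{H^{-1}}^2$ and has a zero. We will see that for a variable mobility it may have none. Section~\ref{Sec:Drift} makes this argument rigorous.

\section{Analytical Preliminaries}\label{Sec:Prelim}

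We identify $\C^2$ with $\R^4$. For a bounded continuous function $B$ on $(-\infty,T]$ with values in a finite-dimensional space, we read \eqref{Eq:Marchaud} in the sense of distributions. Since $\pta$ maps test functions into $L^1(\R)$, it is continuous under bounded, locally uniform convergence. We write
\[
\cH[B](t)=\frac12\int_0^\infty k(\tau)|B(t)-B(t-\tau)|^2\dd\tau .
\]
Part (iii) of the next lemma is the identity behind the fractional chain inequality of \cite{FRW}, see also \cite{GLS}.

\begin{lemma}\label{Lem:Basic}
Let $B$ be bounded and continuous on $(-\infty,T]$ with $f=\pta B\in L^\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|B(t)-B(t-\tau)|\le C\|f\|_\infty\tau^\alpha$ and $\cH[B]\le C\|B\|_\infty\|f\|_\infty$.
\item If $B$ is constant on $(-\infty,0]$ and $|f(t)|\le Gt^{-\alpha}$ for $t>0$, then $|B(t)-B(t-\tau)|\le CG(\tau/t)^\alpha$ and $\cH[B](t)\le C\|B\|_\infty Gt^{-\alpha}$ for $t>0$.
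\item For $F\in C^2$ and $B_\tau=B(\cdot-\tau)$,
\[
\pta F(B)=DF(B)f-\int_0^\infty k(\tau)\big[F(B_\tau)-F(B)-DF(B)(B_\tau-B)\big]\dd\tau .
\]
In particular, $\pta|B|^2=2B\cdot f-2\cH[B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $\tilde g=g_\alpha-g_\alpha(\cdot-\tau)$ has $L^1$-norm $2g_{1+\alpha}(\tau)$ and Fourier transform $(1-e^{-i\omega\tau})(i\omega)^{-\alpha}$. Hence $\tilde g*\pta\varphi=\varphi-\varphi(\cdot-\tau)$ for test functions $\varphi$. Convolving with $B$ and letting $\varphi$ run through mollifiers supported in $(0,\infty)$, we get $B-B_\tau=\tilde g*f$. This gives the increment bound in (i).

In (ii), the case $\tau\ge t/2$ follows from $|B-B(0)|\le\Gamma(1-\alpha)G$. For $\tau<t/2$, we split $\int_0^t\tilde g(t-r)f(r)\dd r$ at $r=t/4$. On the first part $|\tilde g(t-r)|\le C\tau t^{\alpha-2}$, and on the second $|f|\le CGt^{-\alpha}$. The bounds on $\cH$ follow from $\int_0^\infty k(\tau)\min(a,b\tau^\alpha)^2\dd\tau=Cab$.

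For smooth $B$, (iii) is a rearrangement of \eqref{Eq:Marchaud}. The general case follows by mollification, using (i) and dominated convergence.
\end{proof}

The solution of $\pta z+\Lambda z=f$ is
\begin{equation}\label{Eq:VoC}
z(t)=E_\alpha(-\Lambda t^\alpha)z(0)+(e_\Lambda*f)(t),\qquad e_\Lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\Lambda t^\alpha),
\end{equation}
with the Mittag-Leffler functions $E_\alpha$ and $E_{\alpha,\alpha}$. For $\Lambda>0$ it is known \cite{GKMR} that $e_\Lambda\ge0$,
\[
\Lambda\int_t^\infty e_\Lambda=(e_\Lambda*g_{1-\alpha})(t)=E_\alpha(-\Lambda t^\alpha)\le\frac{C}{1+\Lambda t^\alpha},
\]
and $E_\alpha(0)=1$. Consequently, for $\sigma\in\{0,\alpha\}$,
\begin{equation}\label{Eq:Linear}
\sup_{0<t\le T}t^\sigma|z|\le C\Big(\Lambda^{-\sigma/\alpha}|z(0)|+\Lambda^{-1}\sup_{0<t\le T}t^\sigma|f|\Big).
\end{equation}

\begin{lemma}\label{Lem:Unstable}
Let $a>0$. If $B$ and $f$ are bounded on $[0,\infty)$ and $\pta B=aB+f$, then $\|B\|_\infty\le C(a,\alpha)\|f\|_\infty$.
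\end{lemma}

\begin{proof}
Evaluating the Laplace transform of the equation at $a^{1/\alpha}$ gives $a|B(0)|\le\|f\|_\infty$. We extend $f$ by $-aB(0)$ to negative times. Then \eqref{Eq:VoC} yields $B-2ae_a*B=e_a*f$ on $\R$. The operator on the left has the symbol $((i\omega)^\alpha-a)/((i\omega)^\alpha+a)$, which has no zero on $\R\cup\{\infty\}$. By Wiener's lemma, it has a bounded inverse on $L^\infty(\R)$.
\end{proof}

\begin{proposition}[Liouville theorem]\label{Prop:Liouville}
Let $B:(-\infty,T]\to\C^2$ be bounded and continuous with $\pta B\in L^\infty$. We allow $T=\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\pta B=-\nabla V(B)$ with a smooth function $V$, then $\cL=V(B)+\cH[B]$ is nonincreasing. If $\cL(t)=\cL(-\infty)$, then $B$ is constant on $(-\infty,t]$. Every limit point of $B$ at $-\infty$ is a critical point of $V$ at the level $\cL(-\infty)$, and likewise at $+\infty$ if $T=\infty$.
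\item If $|B_j|\equiv r>0$ and $\im(\bar B_j\pta B_j)=0$ for $j=1,2$, then $B$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (ii), Lemma~\ref{Lem:Basic}(iii) shows that $\pta B_j=r^{-2}\cH[B_j]B_j$, and we set $V=0$.

We first prove regularity. Let $D=B-B(\cdot-h)$. In both cases, the equation and Lemma~\ref{Lem:Basic}(i) give, for any $\tau_0\in(0,1)$,
\[
\|\pta D\|_\infty\le C\|D\|_\infty+C\int_0^\infty k(\tau)\min(1,\tau^\alpha)\|D-D_\tau\|_\infty\dd\tau\le C(\tau_0)\|D\|_\infty+C\tau_0^\alpha\|\pta D\|_\infty .
\]
Choosing $\tau_0$ small, we obtain $\|\pta D\|_\infty\le C\|D\|_\infty$, and hence $\|D-D_\tau\|_\infty\le C\tau^\alpha\|D\|_\infty$. Since $B-B(\cdot-2h)=2D-(D-D_h)$, the modulus $\omega(h)=\|D\|_\infty$ satisfies $\omega(2h)\ge(2-Ch^\alpha)\omega(h)$. Iteration gives $\omega(h)\le Ch$. Thus the difference quotients $D/h$ are bounded in $C^\alpha$, and $B\in C^1$ has a bounded derivative.

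We now differentiate $\cH[B]$ and integrate by parts in $\tau$, which yields
\[
\frac{\mathrm d}{\mathrm dt}\cH[B]=\pta B\cdot\dot B-\mathcal D,\qquad \mathcal D(t)=\frac12\int_0^\infty|k'(\tau)|\,|B(t)-B(t-\tau)|^2\dd\tau .
\]
In both cases $\pta B\cdot\dot B=-\frac{\mathrm d}{\mathrm dt}V(B)$, so that $\dot\cL=-\mathcal D$. Moreover, $\mathcal D(t)=0$ forces $B$ to be constant on $(-\infty,t]$.

If $t_l\to\pm\infty$, a subsequence of $B(\cdot+t_l)$ converges locally uniformly to a solution on $\R$. By dominated convergence, its functional $\cL$ is constant and equal to $\cL(\pm\infty)$, so this solution is constant. This proves (i). In case (ii) it gives $\cH[B](-\infty)=0$. Since $\cH[B]$ is nonnegative and nonincreasing, it vanishes.
\end{proof}

\section{Analysis: Failure of Convergence to Equilibrium}\label{Sec:Drift}

\begin{assumption}\label{As}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
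\item $\alpha\in(0,1)$, $\eps>0$, and $d\ge2$.
\item $\Psi$ is real-analytic near an interval $[\phi_-,\phi_+]$, with $\Psi''<0$ in $(\phi_-,\phi_+)$ and $\Psi''(\phi_\pm)=0$.
\item $m$ is real-analytic near $[\phi_-,\phi_+]$, positive on this interval, and not constant.
\end{enumerate}
\end{assumption}

This covers the Landau and Flory--Huggins potentials with $m(\phi)=(1-\phi^2)^\nu$ for every $\nu>0$.

\begin{theorem}\label{Thm:Drift}
Let Assumption~\ref{As} hold. Then there exist a $d$-dimensional flat torus $\Omega$, a non-constant stationary solution $\phi_*$ of \eqref{Eq:CH} with mean $\bar\phi$, and a nonempty open subset $\mathcal U$ of $\{\phi_0\in C^\infty(\Omega):\langle\phi_0\rangle=\bar\phi\}$ with the following property. For every $\phi_0\in\mathcal U$, equation \eqref{Eq:CH} has a unique global classical solution $\phi\in C([0,\infty);C^4(\Omega))$. Its values lie in a compact subset of $(\phi_-,\phi_+)$, and there are constants $c,C,T_0>0$ and $M>1$ such that
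\begin{alignat}{2}
\inf_{x_0\in\Omega}\|\phi(t)-\phi_*(\cdot-x_0)\|_{C^4(\Omega)}+\|\pta\phi(t)\|_{C(\Omega)}&\le Ct^{-\alpha}&\qquad&\text{for all }t>0,\label{Eq:Approach}\\
\sup_{T\le t\le MT}\|\phi(t)-\phi(T)\|_{L^1(\Omega)}&\ge c&&\text{for all }T\ge T_0.\label{Eq:Moving}
\end{alignat}
In particular, $\phi(t)$ has no limit as $t\to\infty$, not even in the sense of distributions. Its $\omega$-limit set is a nontrivial continuum of translates of $\phi_*$.
\end{theorem}

The last two statements follow from \eqref{Eq:Approach} and \eqref{Eq:Moving}, because the translates of $\phi_*$ form a compact set in $C^4(\Omega)$. We prove the theorem for the normalized equation \eqref{Eq:Norm}, on a torus where the constant state is weakly unstable.

\subsection{Stationary patterns}
Let $\kappa\in(0,\frac12)$ and let $\delta>0$ be small. We choose $q_1,\dots,q_d\in\R^d$ with
\[
|q_1|^2=|q_2|^2=1-\delta^2,\qquad q_1\cdot q_2=\kappa(1-\delta^2),
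\]
where each $q_j$ with $j\ge3$ has length $2$ and is orthogonal to all the others. Let $\Omega$ be the torus on which the coordinates $\xi_j=q_j\cdot x$ are $2\pi$-periodic, and let $\p_j=\p/\p\xi_j$. The eigenvalue of $-\Delta$ on $e^{in\cdot\xi}$ is
\[
\lambda_n=(1-\delta^2)(n_1^2+n_2^2+2\kappa n_1n_2)+4\sum_{j\ge3}n_j^2 .
\]
We call the modes $e^{\pm i\xi_1}$ and $e^{\pm i\xi_2}$ \emph{critical}, and all other modes with $n\ne0$ \emph{stable}. For stable modes, $\Lambda_n=\lambda_n(\lambda_n-1)\ge c(1+|n|)^4$. Until Subsection~\ref{Sub:Proof}, constants do not depend on $\delta$. For $u=\sum_nu_ne^{in\cdot\xi}$, with continuous coefficients if $u$ depends on time, we use the norms
\[
\|u\|_p=\sum_n(1+|n|)^p|u_n|,\qquad \|u\|_{p,T}=\sum_n(1+|n|)^p\sup_{0\le t\le T}|u_n(t)| .
\]
Both are submultiplicative for $p\geq 0$, and $\|u\|_{C^4}\le C\|u\|_4$.

For $a\in\C^2$ let $v(a)=2\re(a_1e^{i\xi_1}+a_2e^{i\xi_2})$. By the implicit function theorem, for small $a$ there is a unique small $h(a)$, consisting of stable modes, such that $\mu(v(a)+h(a))$ has no stable modes. It is analytic in $(a,\bar a,\delta^2)$ with respect to $\|\cdot\|_4$. By uniqueness, it commutes with translations, with $\xi\mapsto-\xi$, and with the exchange of $\xi_1$ and $\xi_2$. With $z_j=a_je^{i\xi_j}$, we have
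\begin{equation}\label{Eq:h}
h(a)=-2\beta\re\Big(\frac{z_1^2+z_2^2}{6}+\frac{z_1z_2}{1+2\kappa}+\frac{z_1\bar z_2}{1-2\kappa}\Big)+O(|a|^3+\delta^2|a|^2).
\end{equation}
For $A$ in a fixed ball of $\C^2$, we set $U(A)=v(\delta A)+h(\delta A)=\delta v(A)+\delta^2F(A)$. Since the power series of $h$ converges absolutely, the Fourier coefficients of $F$ satisfy
\begin{equation}\label{Eq:F}
\sum_n(1+|n|)^4\|F_n\|_{C^3}\le C .
\end{equation}
The symmetries and \eqref{Eq:h} give
\[
\mu(U(A))=\text{const}+\delta^3v(W(A)),\qquad W_j(A)=w_j(|A_1|^2,|A_2|^2)A_j ,
\]
with real functions $w_j$. Here $w_1=-1+b_0|A_1|^2+b_1|A_2|^2+O(\delta^2)$ in $C^2$, the function $w_2$ arises by exchanging the indices, and
\[
b_0=\frac\gamma2-\frac{\beta^2}{6},\qquad b_1=\gamma-\frac{2\beta^2}{1-4\kappa^2}.
\]
Thus $W=\nabla V+O(\delta^2)$ with
\[
V(A)=-\tfrac12|A|^2+\tfrac{b_0}{4}(|A_1|^4+|A_2|^4)+\tfrac{b_1}{2}|A_1|^2|A_2|^2 .
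\]

Suppose that $|b_1|<b_0$, and put $r_s=b_0^{-1/2}$ and $r_0=(b_0+b_1)^{-1/2}$. The critical points of $V$ are the origin, the circle $\cS=\{|A_1|=r_s,\ A_2=0\}$ and its image under the exchange of indices, and the torus $\cT=\{|A_1|=|A_2|=r_0\}$. The critical values satisfy $\min V=V(\cT)<V(\cS)<V(0)$. By the implicit function theorem, $W$ vanishes on a torus $|A_1|=|A_2|=r_\delta$ with $r_\delta=r_0+O(\delta^2)$. This yields the stationary solutions
\[
u_*=U(r_\delta,r_\delta),\qquad u_y=U(r_\delta e^{-iy_1},r_\delta e^{-iy_2}),\quad y\in\R^2,
\]
where $u_y$ is the translate of $u_*$ by $y$ in the variables $(\xi_1,\xi_2)$.

\subsection{A memory force without zeros}
The function $u_*$ is even, so $\psi[u_*]$ is odd. We write the average of $\psi[u_*]$ over $\xi_2$ as $\sum_{n\ge1}P_n\sin(n\xi_1)$ with $P_n\in\R^2$. The following lemma is the only step that needs a non-constant mobility.

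\begin{lemma}\label{Lem:Det}
There are $\bar\phi\in(\phi_-,\phi_+)$ and $\kappa\in(0,\frac12)$ such that $|b_1|<b_0$ and such that $P_1$ and $P_2$ are linearly independent for all small $\delta>0$.
\end{lemma}

\begin{proof}
By translation invariance, $u=v(a)+h(a)$ and $\psi_j=\psi_j[u]$ are convergent power series in $z_1,\bar z_1,z_2,\bar z_2$ and $\delta^2$. Moreover, $\psi_2=0$ if $a_2=0$. At $\delta=0$, let $iZ_n$ be the coefficient of $z_1^n$ in $\psi_1$, and let $iY_n$ be the coefficient of $z_1^n|z_2|^2$ in $\psi_2$. Then
\[
\det(P_1,P_2)=4(\delta r_\delta)^5\big(Z_1Y_2-Z_2Y_1+O(\delta^2)\big).
\]

\smallskip\noindent\emph{Computation of the leading term.}
We set $\delta=0$ and $z=z_1$, and we discard all multiples of $\bar z_1$, $z_1^3$, $z_2^2$ and $\bar z_2^2$. This is compatible with products and derivatives. We get
\[
u=S+z_2f^++\bar z_2f^-+|z_2|^2(\cdots),\qquad \psi_2=iz_2X^+-i\bar z_2X^-+i|z_2|^2Y,
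\]
where $S=z-\frac\beta6z^2$, $f^+=1+f_1z+f_2z^2$, $X^+=1+X_1z+X_2z^2$, and $Y=Y_1z+Y_2z^2$. The polynomials $f^-$ and $X^-$ arise by replacing $\kappa$ with $-\kappa$. The coefficients of $zz_2$ and $z^2z_2$ in the equation for $h$ and in \eqref{Eq:psi} give
\begin{equation}\label{Eq:Coeff}
\begin{aligned}
(1+2\kappa)f_1&=-\beta,& 4(1+\kappa)f_2&=-\beta f_1+\tfrac{\beta^2}{6}-\tfrac\gamma2,\\
2(1+\kappa)X_1&=f_1-(1+\kappa)m_1,\quad& (5+4\kappa)X_2&=f_2-3(1+\kappa)m_1X_1-(1+2\kappa)\big(\tfrac{m_2}{2}-\tfrac{m_1\beta}{6}\big).
\end{aligned}
\end{equation}
Next, we average \eqref{Eq:psi} over $\xi_2$ and integrate once in $\xi_1$. We use $q_1\cdot\nabla=\p_1+\kappa\p_2$ and write $\vartheta=z\p_z$ and $Z=Z_1z+Z_2z^2$. The terms without $z_2,\bar z_2$ for $j=1$, and the coefficient of $|z_2|^2$ for $j=2$, yield
\[
m(S)\vartheta Z=S,\qquad m(S)\vartheta Y=\text{const}-m'(S)J,\qquad J=f^-(\vartheta+\kappa)X^+-f^+(\vartheta-\kappa)X^- .
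\]
Hence $Z_1Y_2=Z_2Y_1$ if and only if $m'(S)J$ is a linear combination of $1$ and $S$ modulo $z^3$. Denoting by $[\,\cdot\,]_n$ the coefficient of $z^n$, this is equivalent to the vanishing of
\[
\Xi(\kappa)=[m'(S)J]_2+\tfrac\beta6[m'(S)J]_1 .
\]
By \eqref{Eq:Coeff}, $\Xi$ is a rational function of $\kappa$. At $\kappa=-\frac54$, its only term that can be singular is $m_1(2+\kappa)X_2$. At this point, $f_1=\frac23\beta$, $f_2=\frac12(\beta^2+\gamma)$, and $(1+\kappa)X_1=\frac\beta3+\frac{m_1}{8}$. Therefore,
\[
\lim_{\kappa\to-5/4}(5+4\kappa)\,\Xi(\kappa)=\tfrac{3}{32}\,m_1\Theta,\qquad \Theta=4(\beta^2+\gamma)-10m_1\beta-3m_1^2+6m_2 .
\]
If $m_1\Theta\ne0$, then $\Xi$ is not identically zero and has only finitely many zeros.

\smallskip\noindent\emph{Choice of the parameters.}
Both $m_1$ and $\Theta$ are analytic functions of $\bar\phi\in(\phi_-,\phi_+)$, and $m_1\not\equiv0$ by (A3). We have $\beta=-(\log|\Psi''|)'$ and $\beta^2+\gamma=-(\log|\Psi''|)''$. As $\bar\phi\to\phi_+$, the second expression grows like a positive multiple of $|\bar\phi-\phi_+|^{-2}$, whereas $\beta=O(|\bar\phi-\phi_+|^{-1})$ and $m_1,m_2$ stay bounded. Thus $\Theta\to\infty$, and the zeros of $m_1\Theta$ are isolated.

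Near a minimum point $\phi_c$ of $\Psi''$, we have $\Psi''(\bar\phi)-\Psi''(\phi_c)\sim c(\bar\phi-\phi_c)^{2l}$ with $c>0$ and $l\ge1$. Hence $0<2\beta^2<\gamma$ in a punctured neighborhood of $\phi_c$, and we fix $\bar\phi$ there with $m_1\Theta\ne0$. Then $b_0>0$, and $b_1$ decreases from a positive value to $-\infty$ as $\kappa$ runs through $(0,\frac12)$. So $|b_1|<b_0$ on an interval of values of $\kappa$, and we pick one with $\Xi(\kappa)\ne0$.
\end{proof}

We fix these parameters and consider the initial datum
\begin{equation}\label{Eq:Datum}
u^0=2\delta r_s\cos\xi_1-\tfrac\beta3\delta^2r_s^2\cos(2\xi_1)+\delta^3\sin(2\xi_1).
\end{equation}
By parity, $\langle u_y\psi[u_y]\rangle=0$. The force \eqref{Eq:Force} for $u_0=u^0$ is therefore
\begin{equation}\label{Eq:Nonzero}
\cK(y)=\delta r_s\sin(y_1)\,P_1-\Big(\tfrac\beta6\delta^2r_s^2\sin(2y_1)+\tfrac12\delta^3\cos(2y_1)\Big)P_2\ne0\qquad\text{for all }y.
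\end{equation}
Indeed, the coefficient of $P_2$ equals $-\frac12\delta^3$ whenever that of $P_1$ vanishes.

\subsection{Global existence and amplitude equations}
Every real function of mean zero with small critical part can be written uniquely as $u=U(A)+\delta^3\zeta$, where $\zeta$ consists of stable modes. By \eqref{Eq:h}, we have $u^0=U(r_s,0)+\delta^3\zeta^0$, where $\zeta^0$ depends only on $\xi_1$ and $\|\zeta^0\|_4<C_0$ with $C_0$ independent of $\delta$. We call an initial datum \emph{admissible} if
\[
\dist(A(0),\cS)<\delta,\qquad \|\zeta(0)\|_4<C_0 .
\]

\subsubsection*{Local existence}
Equation \eqref{Eq:Norm} reads $\pta u_n+\Lambda_nu_n=\mathcal N_n(u)$, where $\mathcal N$ is a convergent power series from $\|\cdot\|_{4,T}$ to $\|\cdot\|_{0,T}$ that starts with quadratic terms. Moreover, $\int_0^1e_{\Lambda_n}\le C(1+|n|)^{-4}$ for all $n\ne0$. Hence there is $\bar r>0$ such that, for $\tau\le1$, the fixed-point map given by \eqref{Eq:VoC} has Lipschitz constant at most $\frac12$ on functions with $\|u\|_{4,T+\tau}\le2\bar r$ that agree on $[0,T]$.

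Let $u$ be a solution on $[0,T]$ with $\|u\|_{4,T}<\bar r$, where $T=0$ is allowed, and extend it by $u(T)$. By dominated convergence, the fixed-point map moves this extension by $o(1)$ as $\tau\to0$. Thus $u$ can be continued uniquely to a longer interval. The function $T\mapsto\|u\|_{4,T}$ is continuous. If it stays below some $r<\bar r$ on a bounded interval, then \eqref{Eq:VoC} extends $u$ to the endpoint. So the solution exists until this function reaches $\bar r$. Applying the Lipschitz bound on successive unit intervals gives continuous dependence on $u_0$ on bounded time intervals. Uniqueness holds in $C([0,T];C^4(\Omega))$ as well, by testing the equation for a difference with that difference and using G\aa rding's inequality and the fractional Gr\"onwall inequality \cite[Lemma 1]{FRW}.

\subsubsection*{Amplitude equations}
We rescale time once more, so that $\delta^2\pta u=\dv(m(u)\nabla\mu(u))$. Up to a constant, $\mu(u)=\delta^3\tilde\mu$ with
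\[
\tilde\mu=v(W(A))+L\zeta+\zeta\int_0^1N'(U(A)+s\delta^3\zeta)\dd s .
\]
Let $\cR=\cR(A,\zeta)=\dv(m(u)\nabla\tilde\mu)+v(W(A))-\Delta L\zeta$, and let $\cR^{(j)}$ be its coefficient of $e^{i\xi_j}$. The equation becomes
\begin{align}
\pta A_j&=-W_j(A)+\cR^{(j)},&&j=1,2,\label{Eq:A}\\
\delta^2\pta\zeta_n+\Lambda_n\zeta_n&=\cR_n-\delta\,\pta F_n(A),&&n\text{ stable}.\label{Eq:zeta}
\end{align}
Put $C_1=1+\max_A(|A|^2-2A\cdot\nabla V(A))$, and assume that $|A|^2\le C_1+1$ on $[0,T]$ and $\|\zeta\|_{4,T}\le\delta^{-1}$. Then $m(u)-1$ and the integral in $\tilde\mu$ are $O(\delta)$ in $\|\cdot\|_{4,T}$, and $\Delta v=-(1-\delta^2)v$. So $\cR$ is a linear expression in $(W(A),\zeta)$ with coefficients of size $O(\delta)$. For $\sigma\in\{0,\alpha\}$, we obtain
\begin{align}
\|t^\sigma\cR\|_{0,T}&\le C\delta\Big(\sup_{t\le T}t^\sigma|W(A)|+\|t^\sigma\zeta\|_{4,T}\Big),\label{Eq:Rbound}\\
\|t^\sigma\zeta\|_{4,T}&\le C\Big(\delta^{2\sigma/\alpha}\|\zeta(0)\|_4+\|t^\sigma\cR\|_{0,T}+\delta\sup_{t\le T}t^\sigma|\pta A|\Big).\label{Eq:zetabound}
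\end{align}
For the second estimate, we applied \eqref{Eq:Linear} to \eqref{Eq:zeta} and bounded $\pta F_n(A)$ by Lemma~\ref{Lem:Basic} and \eqref{Eq:F}. For the same reason as in \eqref{Eq:Rbound}, the map $(A,\zeta)\mapsto\cR$ has Lipschitz constant $C\delta$ on bounded sets, in the norms of \eqref{Eq:Rbound} with $\sigma=0$.

\begin{lemma}\label{Lem:Global}
For small $\delta$, every admissible datum generates a global solution, and
\[
\|A\|_\infty+\|\pta A\|_\infty+\|\zeta\|_{4,\infty}\le C,\qquad |\pta A+\nabla V(A)|\le C\delta\quad\text{a.e.\ on }\R .
\]
\end{lemma}

\begin{proof}
As long as $|A|^2\le C_1+1$ and $\|\zeta\|_{4,T}\le\delta^{-1}$, estimate \eqref{Eq:Rbound} gives $\|\cR\|_{0,T}\le C$, and hence $|\pta A|\le C$. Then \eqref{Eq:zetabound} gives $\|\zeta\|_{4,T}\le C$, and \eqref{Eq:Rbound} improves to $\|\cR\|_{0,T}\le C\delta$. This proves the last estimate for $t>0$. For $t<0$, it holds because $\dist(A(0),\cS)<\delta$.

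By Lemma~\ref{Lem:Basic}(iii), $\pta|A|^2+|A|^2\le C_1$ for small $\delta$. Since $|A(0)|^2\le C_1$, formula \eqref{Eq:VoC} gives $|A|^2\le C_1$. Thus neither of the assumed bounds is ever attained, and $\|u\|_{4,T}\le C\delta<\bar r$ for all $T$.
\end{proof}

\subsection{Approach to the stationary patterns}
We show that suitable solutions leave the stripes $\cS$, are captured near $\cT$, and then slow down.

\begin{lemma}\label{Lem:Escape}
There is $\rho>0$, smaller than the distance from $\cS$ to the other critical points of $V$, such that the following holds for small $\delta$. If an admissible datum has $A_2(0)\ne0$ and $\zeta(0)$ is independent of $\xi_2$, then
\begin{equation}\label{Eq:Escape}
\dist(A(t),\cS)>\rho\qquad\text{for some }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume the contrary, and let $\eta=\|A_2\|_\infty>0$. Let $\Pi$ be the projection onto the modes with $n_2\ne0$, and set $\eta'=\eta+\|\Pi\zeta\|_{4,\infty}$. The function $\cR((A_1,0),\zeta-\Pi\zeta)$ does not depend on $\xi_2$. The Lipschitz bound therefore gives $\|\Pi\cR\|_{0,\infty}\le C\delta\eta'$, and so $|\pta A_2|\le C\eta'$.

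If $n_2\ne0$, then $F_n$ and its derivatives with respect to $A_1$ vanish on $\{A_2=0\}$. By Lemma~\ref{Lem:Basic}(i), the increments of $A$ and $A_2$ are bounded by $C\min(1,\tau^\alpha)$ and $C\eta'\min(1,\tau^\alpha)$, respectively. Lemma~\ref{Lem:Basic}(iii) thus yields $|\pta F_n(A)|\le C\|F_n\|_{C^3}\eta'$. Since $\Pi\zeta(0)=0$, it follows from \eqref{Eq:zeta} and \eqref{Eq:Linear} that $\|\Pi\zeta\|_{4,\infty}\le C\delta\eta'$. Hence $\eta'\le2\eta$.

Now \eqref{Eq:A} reads $\pta A_2=aA_2+f$ with $a=1-b_1/b_0>0$ and $|f|\le C(\rho+\delta)\eta$. Lemma~\ref{Lem:Unstable} gives $\eta\le C(\rho+\delta)\eta$, which is impossible for small $\rho$ and $\delta$.
\end{proof}

\begin{lemma}\label{Lem:Capture}
Let $\eta>0$. For small $\delta$, every solution with admissible datum and property \eqref{Eq:Escape} satisfies $\dist(A(t),\cT)\le\eta$ for all large $t$.
\end{lemma}

\begin{proof}
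We may assume that $\eta$ is smaller than the distance from $\cT$ to the other critical points. Suppose that there are counterexamples $A^l$ with $\delta_l\to0$. By Lemmas~\ref{Lem:Global} and \ref{Lem:Basic}(i), any sequence of time shifts of the $A^l$ has a subsequence that converges locally uniformly to a bounded solution of $\pta B=-\nabla V(B)$ on $\R$. We apply Proposition~\ref{Prop:Liouville}(i) to two such limits.

First, we shift to the first time at which $\dist(A^l,\cS)=\rho$. The limit $B$ stays within distance $\rho$ of $\cS$ for $t\le0$, so that $\cL(-\infty)=V(\cS)$. It is not constant, because $B(0)$ is not a critical point. Hence $\cL(\infty)<V(\cS)$, and $\dist(B(t),\cT)\to0$ as $t\to\infty$. Consequently, there are intervals with lengths tending to infinity on which $\dist(A^l,\cT)<\eta$.

Second, we shift to the first time after these intervals at which $\dist(A^l,\cT)=\eta$. The new limit stays within distance $\eta$ of $\cT$ for $t\le0$, so that $\cL(-\infty)=\min V$. Since $\cL\ge\min V$, it is constant and lies in $\cT$. This contradicts $\dist(B(0),\cT)=\eta$.
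\end{proof}

The next estimate takes the place of the missing energy law.

\begin{proposition}\label{Prop:Decay}
For small $\delta$, every solution with admissible datum and property \eqref{Eq:Escape} satisfies
\[
\sup_{t>0}t^\alpha\Big(\big||A_1|-r_\delta\big|+\big||A_2|-r_\delta\big|+\|\zeta\|_4+\|\pta u\|_0\Big)<\infty .
\]
\end{proposition}

\begin{proof}
Suppose that there are counterexamples with $\delta=\delta_l\to0$. By Lemma~\ref{Lem:Capture}, there are $\eta_l\to0$ and $T_l\ge1$ with $\dist(A(t),\cT)\le\eta_l$ for $t\ge T_l$. Below, $l$ is large, and the constants depend neither on $l$ nor on $T$. Let
\[
G=G(T)=\sup_{0<t\le T}t^\alpha|\pta A(t)| .
\]

\smallskip\noindent\emph{Stable and radial directions.}
From \eqref{Eq:A}, \eqref{Eq:Rbound} and \eqref{Eq:zetabound}, we get
\begin{equation}\label{Eq:Weighted}
\|t^\alpha\zeta\|_{4,T}+\|t^\alpha\cR\|_{0,T}\le C\delta(1+G).
\end{equation}
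By Lemma~\ref{Lem:Basic}(iii), the functions $p_j=|A_j|^2-r_\delta^2$ solve
\[
\pta p_j=-2|A_j|^2w_j+2\re(\bar A_j\cR^{(j)})-2\cH[A_j].
\]
We write this as $\pta p+\mathsf Bp=f$ with the positive definite matrix $\mathsf B=2r_0^2\left(\begin{smallmatrix}b_0&b_1\\b_1&b_0\end{smallmatrix}\right)$. Then $|f|\le C$ for all $t>0$, and
\[
|f|\le C\big((\eta_l+\delta)|p|+\|\cR\|_0+\cH[A]\big)\qquad\text{for }t\ge T_l .
\]
We diagonalize $\mathsf B$, apply \eqref{Eq:Linear}, and absorb the term containing $|p|$. This gives
\begin{equation}\label{Eq:Radial}
\sup_{0<t\le T}t^\alpha|p|\le C\Big(T_l^\alpha+\delta G+\sup_{0<t\le T}t^\alpha\cH[A]\Big).
\end{equation}
Since $|W(A)|\le C|p|$, equation \eqref{Eq:A} now yields
\begin{equation}\label{Eq:G}
G\le C\Big(T_l^\alpha+\sup_{0<t\le T}t^\alpha\cH[A]\Big).
\end{equation}
If $G(T)$ were bounded, the assertion would follow from \eqref{Eq:Weighted}, \eqref{Eq:Radial}, Lemma~\ref{Lem:Basic}(ii), and the identity $\pta u=\delta(-v(W(A))+\Delta L\zeta+\cR)$. So $G(T)$ is unbounded for each $l$.

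\smallskip\noindent\emph{Tangential directions.}
We choose $T$ with $G\ge lT_l^\alpha$. By \eqref{Eq:G}, there is $t_l\le T$ with $t_l^\alpha\cH[A](t_l)\ge cG$. As $\cH[A]\le C$, this implies $t_l/T_l\to\infty$. We rescale by setting
\[
B^l(s)=A(t_l+\ell s),\quad s\le0,\qquad \ell=t_lG^{-1/\alpha}=o(t_l).
\]
Locally uniformly in $s$, we have $|\p_s^\alpha B^l|\le1+o(1)$ and $|B^l_j|\to r_0$. Moreover, $|B^l(s)-B^l(s-\tau)|\le C\min(1,\tau^\alpha)$ by Lemma~\ref{Lem:Basic}(ii). Since $W_j(A)$ is a real multiple of $A_j$, \eqref{Eq:A} and \eqref{Eq:Weighted} give $|\im(\bar B^l_j\p_s^\alpha B^l_j)|\le C\delta_l$.

Along a subsequence, $B^l\to B$ locally uniformly, and $\p_s^\alpha B^l\to\p_s^\alpha B$ weakly-$*$ in $L^\infty$ on bounded intervals. The limit satisfies the hypotheses of Proposition~\ref{Prop:Liouville}(ii) and is therefore constant. However, dominated convergence gives $\cH[B](0)=\lim\ell^\alpha\cH[A](t_l)\ge c$, a contradiction.
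\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Drift}}\label{Sub:Proof}
We fix $\delta$ so small that all of the above applies. From now on, constants may depend on $\delta$ and on the solution.

\subsubsection*{The open set}
Consider the admissible data whose solution has property \eqref{Eq:Escape} and whose force \eqref{Eq:Force} has no zero. This set is open with respect to $\|\cdot\|_4$, by continuous dependence and by the periodicity of $\cK$. By \eqref{Eq:Nonzero} and Lemma~\ref{Lem:Escape}, it contains $U(r_s,\eta)+\delta^3\zeta^0$ for all small $\eta>0$. Since smooth functions are dense, it contains a nonempty open set of smooth data, and this defines $\mathcal U$. For such data, the solution is global with $\|u\|_{4,\infty}=O(\delta)$, and Proposition~\ref{Prop:Decay} gives \eqref{Eq:Approach}.

\subsubsection*{Lower bound on the motion}
Let $c_0\in(0,1)$, $M\ge2$, and $T^{-\alpha}\le c_0$. Assume that $|A(t)-A(T)|\le c_0$ for all $t\in[T,MT]$. By Proposition~\ref{Prop:Decay}, there is $y$ with $\|u(t)-u_y\|_4\le Cc_0$ on this interval. Hence $\|\psi[u(t)]-\psi[u_y]\|_{L^2}\le Cc_0$ there. Using the balance law \eqref{Eq:Balance} and $\|\pta u\|_0\le Ct^{-\alpha}$, we obtain
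\[
\Big|\int_0^{MT}\big\langle\pta u\;\psi[u_y]\big\rangle\dd t\Big|=\Big|\int_0^{MT}\big\langle\pta u\;(\psi[u_y]-\psi[u])\big\rangle\dd t\Big|\le CT^{1-\alpha}+Cc_0(MT)^{1-\alpha}.
\]
On the other hand, the definition of the Caputo derivative gives
\begin{align*}
\int_0^{MT}\big\langle\pta u\;\psi[u_y]\big\rangle\dd t&=\int_0^{MT}g_{1-\alpha}(MT-t)\big\langle(u(t)-u_0)\,\psi[u_y]\big\rangle\dd t\\
&=\frac{(MT)^{1-\alpha}}{\Gamma(2-\alpha)}\Big(\cK(y)+O(c_0+M^{-1})\Big).
\end{align*}
Therefore $\min|\cK|\le C(c_0+M^{\alpha-1})$, with $C$ independent of $c_0$, $M$ and $T$. This is false if $c_0$ is small and $M$ is large. For such a choice and every $T\ge c_0^{-1/\alpha}$, there is thus a time $t\in[T,MT]$ with $|A(t)-A(T)|>c_0$. Since $\delta A_1$ and $\delta A_2$ are Fourier coefficients of $u$, this proves \eqref{Eq:Moving}.\qed

\begin{remark}
By \eqref{Eq:Approach}, the Ginzburg--Landau energy of these solutions converges, so it does not reveal the motion. By \eqref{Eq:Moving}, the length of the orbit up to time $t$ grows at least like $\log t$.
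\end{remark}

\begin{remark}
Lemma~\ref{Lem:Det} allows all $\kappa$ in an interval, up to finitely many exceptions. We may therefore take $q_1$ and $q_2$ proportional to $(n_1,n_2)$ and $(n_2,n_1)$ with integers $n_1,n_2$. In two dimensions, the solutions are then periodic on a square. Thus non-convergent solutions also exist in the square periodic boxes used in simulations.
\end{remark}

\section{Rotating Waves in a Disc}\label{Sec:Wave}

The motion in Theorem~\ref{Thm:Drift} slows down. We now construct solutions that move at a constant speed, under the boundary conditions $\p_n\phi=\p_n\mu=0$ used in \cite{FRW}. Here $\pta$ is given by \eqref{Eq:Marchaud} with the full history, and $(r,\varphi)$ are polar coordinates.

\begin{theorem}\label{Thm:Wave}
Let $\eps>0$, and let $\Psi$ and $m$ be real-analytic near a point $\bar\phi$ with
\begin{equation}\label{Eq:WaveCond}
m(\bar\phi)>0,\qquad\Psi''(\bar\phi)<0,\qquad m'(\bar\phi)\,(m\Psi'')'(\bar\phi)<0 .
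\end{equation}
Then there are a disc $\Omega\subset\R^2$ and $\alpha_0>0$ such that, for every $\alpha\in(0,\alpha_0)$, equation \eqref{Eq:CH} with $\p_n\phi=\p_n\mu=0$ has a solution
\[
\phi(t,r,\varphi)=\Phi(r,\varphi+\omega t),\qquad t\in\R .
\]
Here $\omega>0$, and $\Phi\in H^4(\Omega)$ is not radial, has mean $\bar\phi$, and satisfies $\|\Phi-\bar\phi\|_{H^4(\Omega)}\le C\alpha$.
\end{theorem}

For $m(\phi)=(1-\phi^2)^\nu$ with $\nu>0$ and each potential in \eqref{Eq:Potentials}, condition \eqref{Eq:WaveCond} holds at every $\bar\phi\in(-1,1)\setminus\{0\}$ with $\Psi''(\bar\phi)<0$. Indeed, $\bar\phi\,m'(\bar\phi)<0$ and $\bar\phi\,\Psi'''(\bar\phi)\ge0$.

\begin{proof}
We work with \eqref{Eq:Norm}. The last condition in \eqref{Eq:WaveCond} then reads $m_1(m_1-\beta)>0$.

\smallskip\noindent\emph{Choice of the disc.}
The Neumann eigenvalues of the unit disc are $(j'_{n,l})^2$, where $j'_{n,l}$ are the zeros of the derivative of the Bessel function $J_n$. We use three known facts. Different orders $n\ge0$ never give the same eigenvalue \cite[Proposition 2.3]{HP}. Moreover, $(j'_{1,1})^2=3.38\ldots$, and
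\[
(j'_{n,l})^2=\pi^2\big(l+\tfrac n2-\tfrac34\big)^2-n^2-\tfrac34+o(1)\qquad\text{as }l\to\infty,
\]
see \cite[\S10.21]{NIST}. It follows that, for large $l$, the number $R^2=(j'_{1,1})^2+(j'_{2,l})^2$ is not a radial eigenvalue of the unit disc.

Let $\Omega$ be the disc of radius $R$. Let $\chi_a$ and $\chi_b$ be the $L^2$-normalized positive multiples of $J_1(j'_{1,1}r/R)e^{i\varphi}$ and $J_2(j'_{2,l}r/R)e^{2i\varphi}$. Their eigenvalues satisfy $\lambda_a+\lambda_b=1$, and $\lambda_a\to0$ as $l\to\infty$. No radial eigenvalue of $\Omega$ equals $1$.

The real number $I=\int_\Omega\chi_a^2\bar\chi_b$ is nonzero for infinitely many $l$. Otherwise, with $f(r)=J_1(j'_{1,1}r)$, the function $f^2e^{2i\varphi}$ would be a finite sum of Neumann eigenfunctions of the unit disc. But $\p_r\Delta(f^2e^{2i\varphi})=4f(1)^2e^{2i\varphi}\ne0$ at $r=1$. We take $l$ large with $I\ne0$.

\smallskip\noindent\emph{Reduction.}
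Let $D_\alpha$ multiply the $n$-th angular Fourier mode by $|n|^\alpha e^{i\pi\alpha\operatorname{sgn}(n)/2}$ if $n\ne0$, and by $0$ if $n=0$. With $\sigma=\omega^\alpha$, the profile $u=\Phi-\bar\phi$ has to solve
\[
\sigma D_\alpha u-\dv(m(u)\nabla\mu(u))=0 .
\]
The left side is analytic in $(u,\sigma,\alpha)$ for small $u$ and $|\alpha|<1$. It maps the real $H^4$-functions of mean zero with $\p_nu=\p_n\Delta u=0$ into the $L^2$-functions of mean zero.

Let $\sigma_0=\lambda_a\lambda_b$. The linearization at $(0,\sigma_0,0)$ multiplies an eigenfunction with eigenvalue $\lambda$ by $(\lambda-\lambda_a)(\lambda-\lambda_b)$ if its angular order is nonzero, and by $\lambda(\lambda-1)$ if it is radial. Its kernel thus consists of the functions $2\re(a\chi_a+b\chi_b)$ with $a,b\in\C$. The Lyapunov--Schmidt reduction gives the analytic system
\begin{equation}\label{Eq:Bif}
\begin{aligned}
(\sigma e^{i\pi\alpha/2}-\sigma_0)\,a&=c_a\bar ab+O(|a|^3+|b|^3),\\
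(\sigma2^\alpha e^{i\pi\alpha/2}-\sigma_0)\,b&=c_ba^2+O(|a|^3+|b|^3).
\end{aligned}
\end{equation}
The coefficients are found by projecting $\frac\beta2\Delta(u^2)+m_1\dv(u\nabla Lu)$ onto $\chi_a$ and $\chi_b$. We use $L\chi_a=-\lambda_b\chi_a$, $L\chi_b=-\lambda_a\chi_b$, and the identity $\int f\,\nabla g\cdot\nabla h=\frac12(\lambda_g+\lambda_h-\lambda_f)\int fgh$ for Neumann eigenfunctions. This yields
\[
c_a=I\Big(\frac{m_1\lambda_b}{2}(3\lambda_a-\lambda_b)-\beta\lambda_a\Big),\qquad c_b=\frac{I\lambda_b}{2}(m_1\lambda_b-\beta).
\]
As $l\to\infty$, we have $c_ac_b/I^2\to-\frac14m_1(m_1-\beta)<0$. We fix $l$ such that $c_ac_b<0$.

\smallskip\noindent\emph{Solution of the reduced system.}
We set $a=\alpha x$, $b=\alpha z$, and $\sigma=\sigma_0(1+\alpha s)$, with $x>0$, $z\in\C$, and $s\in\R$. After division by $\alpha^2$, system \eqref{Eq:Bif} is analytic at $\alpha=0$. There it is equivalent to
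\[
c_az=\sigma_0\big(s+\tfrac{i\pi}{2}\big),\qquad \sigma_0^2\big(s+\tfrac{i\pi}{2}\big)\big(s+\log2+\tfrac{i\pi}{2}\big)=c_ac_bx^2 .
\]
The imaginary part of the second equation gives $s=-\frac12\log2$. Its real part then gives
\[
x^2=\frac{\sigma_0^2(\pi^2+\log^22)}{4|c_ac_b|}>0 .
\]
The equations determine $s$, $x$ and $z$ one after another as simple roots, so the Jacobian is invertible. The implicit function theorem provides a solution for all small $\alpha>0$, and we put $\omega=\sigma^{1/\alpha}$.
\end{proof}

\begin{remark}
Along the wave, the whole history is periodic in time. Hence no functional of the history can be nonincreasing along all solutions with bounded history and constant only along stationary ones. In this sense, the dissipation laws of \cite{QTWY,FKW} have no analogue for variable mobility. For $t>0$, the wave also solves the Caputo problem of \cite{FRW} with the source term
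\[
f(t)=\int_t^\infty k(\tau)(\phi(t-\tau)-\phi(0))\dd\tau ,
\]
which has mean zero and satisfies $\|f(t)\|_\infty\le C\min(1,t^{-\alpha})$.
\end{remark}

\begin{remark}
Theorem~\ref{Thm:Drift} uses two translation symmetries, and we do not know whether it has an analogue for no-flux boundary conditions. Theorem~\ref{Thm:Wave} is restricted to small $\alpha$, and we make no claim about the stability of the waves. Finally, our results do not decide whether the bound of the energy by its initial value, proved in \cite{TYZ} for constant mobility, can fail for a variable one.
\end{remark}

\end{document}
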